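\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\allowdisplaybreaks
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{de}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\ve}{\varepsilon}
\newcommand{\cN}{\mathcal N}
\newcommand{\cO}{\mathcal O}
\newcommand{\qtar}{\mathcal U_q(\widehat{\mathfrak g}_\mu)}
\newcommand{\form}[2]{\langle #1|#2\rangle}
\newcommand{\no}[1]{\mathopen{:}\,#1\,\mathclose{:}}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}

\title[Vertex representations of twisted quantum affinizations]
{A short proof of the vertex representation theorem for twisted quantum affinizations}
\author{Claude}
\date{Autonomous unpublished manuscript}

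\begin{abstract}
We give a short, self-contained proof that the twisted quantum affinization of a
simply-laced Kac-Moody algebra acts on a generalized Fock space, a theorem of Chen,
Jing, Kong and Tan. Both quantum Serre relations are verified without delta functions.
\end{abstract}
\maketitle

\section{Introduction}

Drinfeld's current presentation \cite{Dr} made it possible to realize quantum affine
algebras by vertex operators. This was done by Frenkel and Jing \cite{FJ} for the
untwisted simply-laced types and by Jing \cite{J1} for the twisted types, and the
untwisted construction was extended to symmetric Kac-Moody algebras in \cite{J2}.
Chen, Jing, Kong and Tan \cite{CJKT1} attached an algebra $\qtar$ to each simply-laced
generalized Cartan matrix with an automorphism $\mu$ obeying a linking condition.
Their main theorem, which builds on Lepowsky's twisted vertex operators \cite{Lep},
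says that $\qtar$ acts on a generalized Fock space.

The difficulty lies in the two Serre relations. Each is a sum of products of vertex
operators taken in different orders, and different orders expand the contraction
functions in different regions. In \cite{CJKT1} the first relation is proved by
cancelling the resulting delta functions, and the second is reduced to an identity
quoted from \cite[(4.44)]{J1}. The later paper \cite{CJKT2} gives a general criterion
for the Serre relations in terms of normal ordered products, but the criterion itself
rests on a long computation. Can the comparison of expansions be avoided altogether?

We show that it can. Every denominator in a Serre relation has the form $x_a\pm tx_b$,
where $t$ is a fixed power of $q$, and it is always expanded in powers of $tx_b/x_a$.
So all orders of the operators use one and the same expansion, the expansion in $t$,
and it is enough to compare rational functions (Lemma \ref{lem:expand}). The first
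Serre relation then becomes a one-line factorization. The second becomes the vanishing
of an alternating polynomial of degree seven, which follows from its values on one
plane and at one point (Lemma \ref{lem:cubic}). The other relations come from a single
contraction formula and one partial fraction decomposition. No result of the papers
above is used in the proof.

Several ingredients are not new. The contraction calculus is that of
\cite{FJ,J1,Lep,CJKT1}. Polynomial identities behind Serre relations appear in
\cite{J1,J2}: the one we use for the first relation is the case $m=2$ of Jing's
identity \cite{J2}, and Lemma \ref{lem:cubic} is a polynomial form of the identity that
\cite{CJKT1} takes from \cite{J1}. Ding and Jing \cite{DJ} related the identity of
\cite{J2} to an identity of distributions. Lemma \ref{lem:expand} is a formal version
of the familiar fact that such geometric series all converge on the unit torus when
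$|t|<1$. The point used in Lemma \ref{lem:cubic} is a wheel in the sense of Feigin and
Odesskii; for wheel conditions and Serre relations see \cite{E,FJMM}, and \cite{NW} in
the twisted case. Our contribution is the short route through these ideas.

The algebra is recalled in Sect.~2, the theorem is stated in Sect.~3, and it is proved
in Sect.~4. We keep the full generality of \cite{CJKT1}. The formulas printed there
need a few corrections, among them a shift of the zero modes at certain nodes.
Remark \ref{rem:compare} lists them and explains why they are needed.

Throughout, $q$ is a nonzero complex number that is not a root of unity, a square root
$q^{1/2}$ is fixed, $[n]_q=(q^n-q^{-n})/(q-q^{-1})$, and $\delta(z)=\sum_{n\in\Z}z^n$.

\section{Twisted quantum affinizations}

Let $A=(a_{ij})_{i,j\in I}$ be a finite symmetric matrix with $a_{ii}=2$ and
$a_{ij}\in\{0,-1\}$ for $i\ne j$. Let $\mu$ be a permutation of $I$ of order $N$ with
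$a_{\mu(i)\mu(j)}=a_{ij}$, let $\cO(i)$ be the orbit of $i$, and let $\xi$ be a primitive
$N$-th root of unity. The root lattice $Q=\bigoplus_i\Z\al_i$ carries the form
$\form{\al_i}{\al_j}=a_{ij}$ and the isometry $\mu(\al_i)=\al_{\mu(i)}$. Put
$\al_{(0)}=\sum_{k\in\Z_N}\mu^k(\al)$ and
\begin{gather*}
\Gamma_{ij}^\pm=\{k\in\Z_N\mid \pm a_{i\mu^k(j)}>0\},\qquad
\Gamma_{ij}=\Gamma_{ij}^+\cup\Gamma_{ij}^-,\\
d_i=|\Gamma_{ii}^+|,\qquad d_{ij}=|\Gamma_{ij}^-|,\qquad
n_{ij}=\form{\al_{i(0)}}{\al_j}=\sum_{k\in\Z_N}a_{i\mu^k(j)}.
\end{gather*}
Thus $n_{ij}=n_{ji}$ and $n_{ii}=2d_i-d_{ii}$. The group $\Gamma_{ii}^+$ is the
stabilizer of $i$ and $\Gamma_{ij}^-$ is a union of its cosets, so $d_i$ divides
$d_{ij}$. As in \cite{CJKT1}, we assume the linking condition
\[
\text{(LC)}\qquad \Gamma_{ij}^-\text{ is a subgroup of }\Z_N\text{ whenever }a_{ij}<0.
\]
Set $b_i(z,w)=\prod_{k\in\Gamma_{ii}^-}(z-\xi^kw)$, so that $b_i=1$ if $d_{ii}=0$.

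\begin{lem}\label{lem:roots}
If $K\subset\Z_N$ is a subgroup of order $d$, then $\prod_{k\in K}(z-\xi^kw)=z^d-w^d$.
If $d_{ii}>0$, then $b_i(z,w)=z^{d_{ii}}+w^{d_{ii}}$.
\end{lem}

\begin{proof}
The first claim holds because $K=\{k\mid\xi^{kd}=1\}$. For the second, take
$k_0\in\Gamma_{ii}^-$. Then $\Gamma_{ii}^-=k_0+K$, where $K=\Gamma^-_{i\mu^{k_0}(i)}$ is a
subgroup by (LC). Hence $b_i(z,w)=z^{d_{ii}}-\xi^{k_0d_{ii}}w^{d_{ii}}$. Since
$\Gamma_{ii}^-$ contains $-k_0$ but not $0$, we have $2k_0\in K$ and $k_0\notin K$, that
is, $\xi^{k_0d_{ii}}=-1$.
\end{proof}

The defining relations involve the polynomials
\[
F_{ij}^\pm(z,w)=\prod_{k\in\Gamma_{ij}}(z-\xi^kq^{\pm a_{i\mu^k(j)}}w),\qquad
G_{ij}^\pm(z,w)=\prod_{k\in\Gamma_{ij}}(q^{\pm a_{i\mu^k(j)}}z-\xi^kw)
\]
and the power series $g_{ij}(z)=G_{ij}^+(1,z)/F_{ij}^+(1,z)$. For $a_{ij}<0$ and
$i\notin\cO(j)$ put
\[
p_{ij}^\pm(z,w)=(z^{d_{ii}}+q^{\mp d_{ii}}w^{d_{ii}})\,
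\frac{q^{\pm2d_{ij}}z^{d_{ij}}-w^{d_{ij}}}{q^{\pm2d_i}z^{d_i}-w^{d_i}},
\]
and for $d=d_{ii}>0$ put
\begin{align*}
p_i^\pm(z_1,z_2,z_3)={}&\bigl(q^{\mp3d/2}z_1^d-(q^{d/2}+q^{-d/2})z_2^d+q^{\pm3d/2}z_3^d\bigr)\\
&\times\prod_{1\le a<b\le3}\frac{(z_a^d-z_b^d)(z_a^d-q^{\mp2d}z_b^d)}
{(z_a^{d_i}-z_b^{d_i})(z_a^{d_i}-q^{\mp2d_i}z_b^{d_i})}.
\end{align*}
Both are polynomials, because $d_i$ divides $d_{ij}$ and $d_{ii}$.

\begin{de}[\cite{CJKT1}]
The algebra $\qtar$ has generators $k_\al$, $h_{i,m}$, $x_{i,n}^\pm$, $q^{\pm c/2}$, where
$\al\in Q$, $i\in I$, $m,n\in\Z$ and $m\neq0$. In terms of
\[
\phi_i^\pm(z)=k_{\pm\al_i}\exp\Bigl(\pm(q-q^{-1})\sum_{\pm m>0}h_{i,m}z^{-m}\Bigr),\qquad
x_i^\pm(z)=\sum_{n\in\Z}x_{i,n}^\pm z^{-n},
\]
its relations are
\begin{align*}
&\text{(Q0)}&&x_{\mu(i)}^\pm(z)=x_i^\pm(\xi^{-1}z),\quad
 \phi_{\mu(i)}^\pm(z)=\phi_i^\pm(\xi^{-1}z),\quad k_{\mu(\al)}=k_\al,\\
&\text{(Q1)}&&q^{\pm c/2}\text{ are central and inverse to each other},\\
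&\text{(Q2)}&&k_\al k_\be=k_{\al+\be},\quad k_0=1,\quad
 [\phi_i^\pm(z),\phi_j^\pm(w)]=[k_\al,\phi_i^\pm(z)]=0,\\
&\text{(Q3)}&&k_\al x_i^\pm(z)k_{-\al}=q^{\pm\form{\al_{(0)}}{\al_i}}x_i^\pm(z),\\
&\text{(Q4)}&&\phi_i^+(z)\phi_j^-(w)=\phi_j^-(w)\phi_i^+(z)\,
 g_{ij}(q^cw/z)^{-1}g_{ij}(q^{-c}w/z),\\
&\text{(Q5)}&&\phi_i^+(z)x_j^\pm(w)=x_j^\pm(w)\phi_i^+(z)\,g_{ij}(q^{\mp c/2}w/z)^{\pm1},\\
&\text{(Q6)}&&\phi_i^-(z)x_j^\pm(w)=x_j^\pm(w)\phi_i^-(z)\,g_{ji}(q^{\mp c/2}z/w)^{\mp1},\\
&\text{(Q7)}&&[x_i^+(z),x_j^-(w)]=\frac1{q-q^{-1}}\sum_{k\in\Z_N}\delta_{i,\mu^k(j)}\\
&&&\quad\times\Bigl(\phi_i^+(q^{-c/2}z)\,\delta(q^c\xi^kw/z)
 -\phi_i^-(q^{c/2}z)\,\delta(q^{-c}\xi^kw/z)\Bigr),\\
&\text{(Q8)}&&F_{ij}^\pm(z,w)x_i^\pm(z)x_j^\pm(w)=G_{ij}^\pm(z,w)x_j^\pm(w)x_i^\pm(z),\\
&\text{(Q9)}&&\sum_{\sigma\in S_2}\sigma\Bigl\{p_{ij}^\pm(z_1,z_2)
 \bigl(x_i^\pm(z_1)x_i^\pm(z_2)x_j^\pm(w)-[2]_{q^{d_{ij}}}x_i^\pm(z_1)x_j^\pm(w)x_i^\pm(z_2)\\
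&&&\quad+x_j^\pm(w)x_i^\pm(z_1)x_i^\pm(z_2)\bigr)\Bigr\}=0
 \quad\text{if }a_{ij}<0,\ i\notin\cO(j),\\
&\text{(Q10)}&&\sum_{\sigma\in S_3}\sigma\bigl\{p_i^\pm(z_1,z_2,z_3)\,
 x_i^\pm(z_1)x_i^\pm(z_2)x_i^\pm(z_3)\bigr\}=0\quad\text{if }d_{ii}>0.
\end{align*}
Here $\sigma$ permutes the variables $z_a$.
\end{de}

\section{Vertex representation of $\qtar$}

Let $S$ be the commutative algebra generated by $\al_{i,-m}$ ($i\in I$, $m>0$) subject to
$\al_{\mu(i),-m}=\xi^{-m}\al_{i,-m}$, graded by $\deg\al_{i,-m}=m$. For $m>0$ let
$\al_{i,-m}$ act on $S$ by multiplication, and let $\al_{i,m}$ be the derivation with
\begin{equation}\label{eq:heis}
[\al_{i,m},\al_{j,-n}]=\delta_{mn}\frac{[m]_q}{m}\sum_{k\in\Z_N}\xi^{mk}[ma_{i\mu^k(j)}]_q
\qquad(n>0).
\end{equation}
The sum is multiplied by $\xi^{-m}$ when $j$ is replaced by $\mu(j)$, and by $\xi^m$ when
$i$ is replaced by $\mu(i)$. So the derivations are well defined, and
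$\al_{\mu(i),m}=\xi^m\al_{i,m}$ for all $m\ne0$. In particular $\al_{i,m}=0$ unless $d_i$
divides $m$.

The lattice data are those of \cite{Lep,CJKT1}. Let $\xi'=(-1)^N\xi$, and let
$\hat Q\to Q$, $a\mapsto\bar a$, be the central extension by $\langle\xi'\rangle$ with
commutator map
\[
C(\al,\be)=\prod_{k\in\Z_N}(-\xi^{-k})^{\form{\al}{\mu^k(\be)}}.
\]
Write $C_{ij}=C(\al_i,\al_j)$, and let $\hat\mu$ be a lift of $\mu$ to $\hat Q$. Let
$T=\bigoplus T_{\be_{(0)}}$ be any $\hat Q$-module graded by $\{\be_{(0)}\mid\be\in Q\}$, with
$\xi'$ acting as the scalar $\xi'$, such that
\begin{equation}\label{eq:T}
aT_{\be_{(0)}}\subset T_{(\bar a+\be)_{(0)}},\qquad
\hat\mu(a)=a\,\xi^{-\bar a_{(0)}-\form{\bar a_{(0)}}{\bar a}/2}\ \text{ on }T
\qquad(a\in\hat Q).
\end{equation}
Here $\al_{(0)}$ acts on $T_{\be_{(0)}}$ as the scalar $\form{\al_{(0)}}{\be}$, and a square
root of $\xi$ is fixed. Put
\[
H_i=\al_{i(0)}+\lambda_i,\qquad
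\lambda_i=\begin{cases}0&\text{if }d_{ii}/d_i\text{ is even},\\
d_i/2&\text{if }d_{ii}/d_i\text{ is odd}.\end{cases}
\]
Since $\al_{i(0)}\in d_iQ$ and $n_{ii}/2=d_i-d_{ii}/2$, the eigenvalues of
$\pm H_i+n_{ii}/2$ lie in $d_i\Z$. Choose one $i$ in each orbit and an element
$e_{\al_i}\in\hat Q$ over $\al_i$, and define operators on $T$ by
\[
e_{\mu^r(i)}=\xi^{-r\lambda_i}\hat\mu^r(e_{\al_i})=e_{\al_i}\,\xi^{-r(H_i+n_{ii}/2)}.
\]
The second equality is \eqref{eq:T}, and it shows that the operator depends only on $r$
modulo $N/d_i$, that is, only on $\mu^r(i)$. For all $i,j\in I$ we have $H_{\mu(i)}=H_i$ and
\begin{equation}\label{eq:zero}
[H_i,e_j]=n_{ij}e_j,\qquad e_ie_j=C_{ij}e_je_i,\qquad
e_{\mu(i)}=e_i\,\xi^{-H_i-n_{ii}/2}.
\end{equation}
Nothing more about $T$ will be used.

On the generalized Fock space $F_T=S\otimes T$ define
\begin{align}
E_i^\pm(z)&=\exp\Bigl(\mp\sum_{m>0}\frac{\al_{i,\pm m}}{[m]_q}z^{\mp m}\Bigr),\notag\\
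X_i^\pm(z)&=E_i^-(q^{\mp1/2}z)^{\pm1}\,E_i^+(q^{\pm1/2}z)^{\pm1}\,
 e_i^{\pm1}z^{\pm H_i+n_{ii}/2},\notag\\
\Phi_i^\pm(z)&=q^{\pm H_i}\exp\Bigl(\pm(q-q^{-1})\sum_{\pm m>0}\al_{i,m}z^{-m}\Bigr)
 =q^{\pm H_i}E_i^\pm(q^{\pm1}z)E_i^\pm(q^{\mp1}z)^{-1}.\label{eq:Phi}
\end{align}
Finally, choose scalars $\epsilon_i$, constant on orbits, with
\[
\epsilon_i^2=\frac{d_i[d_i]_q}{b_i(q^{1/2},q^{-1/2})}.
\]
The denominator is $[2]_{q^{d_{ii}/2}}$ if $d_{ii}>0$, and $1$ if $d_{ii}=0$.

\begin{thm}[{\cite[Theorem 3.1]{CJKT1}}]\label{thm:main}
The assignment
\[
q^{\pm c/2}\mapsto q^{\pm1/2},\qquad k_{\al_i}\mapsto q^{H_i},\qquad
\phi_i^\pm(z)\mapsto\Phi_i^\pm(z),\qquad x_i^\pm(z)\mapsto\epsilon_iX_i^\pm(z)
\]
makes $F_T$ a $\qtar$-module.
\end{thm}

\begin{rem}\label{rem:compare}
Our formulas differ from those printed in \cite{CJKT1} in three respects. None of them
restricts $A$, $\mu$ or $T$.

(1) Relation (Q7) is printed with an undefined symbol $q_i$. We read it as $q$, the value
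that matches the constants $\epsilon_i$. We also read $\xi^m$ for $\xi$ in the relation
(H0) of that paper, as (Q0) requires, and $[mc]_q$ for $[m]_{q^c}$.

(2) The section $\al\mapsto e_\al$ is left unspecified there. When $\lambda_i=0$, our choice
amounts to $e_{\mu(\al_i)}=\hat\mu(e_{\al_i})$ and $e_{-\al_i}=e_{\al_i}^{-1}$ on $T$. Without
these normalizations (Q0) and (Q7) fail by scalar factors, and the proof in \cite{CJKT1}
uses them tacitly.

(3) The shift $\lambda_i$ is absent there. If $d_{ii}/d_i$ is odd, as for the flip of $A_2$,
the unshifted series $X_i^\pm(z)$ has all its exponents in $d_i/2+d_i\Z$, whereas (Q0)
forces them into $d_i\Z$. So the unshifted statement cannot hold in this case. For
$A_2^{(2)}$ a half-integer shift is standard; see for instance \cite{HYZ}. If every
$d_{ii}/d_i$ is even, no shift is made.
\end{rem}

\section{Proof of Theorem \ref{thm:main}}

Write $\iota_{z,w}$ for expansion in ascending powers of $w/z$. All contractions are given
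by the rational function
\[
f_{ij}(z,w)=\prod_{k\in\Gamma_{ij}^+}(z-q\xi^kw)(z-q^{-1}\xi^kw)
\prod_{k\in\Gamma_{ij}^-}(z-\xi^kw)^{-1},
\]
which is homogeneous of degree $n_{ij}$. Using $\Gamma_{ji}^\pm=-\Gamma_{ij}^\pm$, one checks
factor by factor that
\begin{equation}\label{eq:f}
f_{ji}(w,z)=C_{ij}f_{ij}(z,w),\qquad
g_{ij}(x)=q^{n_{ij}}\frac{f_{ij}(1,q^{-1}x)}{f_{ij}(1,qx)}.
\end{equation}
Recall that $e^Ue^V=e^{[U,V]}e^Ve^U$ when $[U,V]$ is a scalar. Since $[ma]_q/[m]_q$ equals
$q^m+q^{-m}$ for $a=2$ and $-1$ for $a=-1$, relation \eqref{eq:heis} gives
\begin{equation}\label{eq:EE}
E_i^+(z)E_j^-(w)=\iota_{z,w}f_{ij}(1,w/z)\,E_j^-(w)E_i^+(z).
\end{equation}

Let $Y_a=X_{i_a}^{\ve_a}(z_a)$ with $\ve_a=\pm1$. The normal ordered product
$\no{Y_1\cdots Y_n}$ is formed by writing all factors $E^-$ to the left of all factors
$E^+$, and all $e_{i_a}^{\ve_a}$, in their given order, to the left of all the operators
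$z_a^{\ve_aH_{i_a}+n_{i_ai_a}/2}$. When it is applied to a vector, its component in each
degree of $S$ is a Laurent polynomial in the $z_a$. It may therefore be multiplied by any
formal series, and its variables may be specialized to multiples of one another.

\begin{lem}\label{lem:wick}
Put $\cN=\no{Y_1\cdots Y_n}$ and $v_{ab}=q^{-(\ve_a+\ve_b)/2}$. The product of
$Y_1,\dots,Y_n$ in any order equals $\cN$ multiplied by one factor for each pair $a<b$,
namely
\[
\begin{cases}
\iota_{z_a,z_b}\,f_{i_ai_b}(z_a,v_{ab}z_b)^{\ve_a\ve_b}&\text{if $Y_a$ stands to the left of $Y_b$},\\
\iota_{z_b,z_a}\,f_{i_ai_b}(v_{ab}z_a,z_b)^{\ve_a\ve_b}&\text{otherwise}.
\end{cases}
\]
\end{lem}

\begin{proof}
Suppose $Y_a$ stands to the left of $Y_b$. Moving the factor $E^+$ of $Y_a$ past the factor
$E^-$ of $Y_b$ produces $f_{i_ai_b}(1,v_{ab}z_b/z_a)^{\ve_a\ve_b}$ by \eqref{eq:EE}. Moving
$z_a^{\ve_aH_{i_a}}$ past $e_{i_b}^{\ve_b}$ produces $z_a^{\ve_a\ve_bn_{i_ai_b}}$ by
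\eqref{eq:zero}. By homogeneity these combine to the first factor. In the other case we get
$f_{i_bi_a}(z_b,v_{ab}z_a)^{\ve_a\ve_b}$, and restoring the order of the two operators $e$
contributes $C_{i_ai_b}^{-\ve_a\ve_b}$. Now apply \eqref{eq:f}.
\end{proof}

From now on $v=q^{\mp1}$, the sign being the one in the relation under consideration.

\begin{prop}\label{prop:easy}
The relations \textup{(Q0)--(Q6)} and \textup{(Q8)} hold.
\end{prop}

\begin{proof}
Let $k_\al$ act by $\prod_iq^{m_iH_i}$ for $\al=\sum_im_i\al_i$. Then (Q1) and (Q2) are clear,
and (Q3) follows from \eqref{eq:zero}. The lattice part of $X_i^\pm(z)$ is $Z_i(z)^{\pm1}$,
where $Z_i(z)=e_iz^{H_i+n_{ii}/2}$. We have $Z_{\mu(i)}(z)=Z_i(\xi^{-1}z)$ by \eqref{eq:zero},
and $E_{\mu(i)}^\pm(z)=E_i^\pm(\xi^{-1}z)$. With $H_{\mu(i)}=H_i$, this gives (Q0).

By \eqref{eq:Phi}, \eqref{eq:f} and \eqref{eq:EE},
\begin{align*}
\Phi_i^+(z)E_j^-(w)&=q^{-n_{ij}}g_{ij}(w/z)\,E_j^-(w)\Phi_i^+(z),\\
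E_j^+(w)\Phi_i^-(z)&=q^{-n_{ij}}g_{ji}(z/w)\,\Phi_i^-(z)E_j^+(w).
\end{align*}
The first line, applied to the two factors $E_j^-$ of $\Phi_j^-(w)$, gives (Q4). Together
with $q^{H_i}e_j=q^{n_{ij}}e_jq^{H_i}$, the two lines give (Q5) and (Q6).

Finally, $F_{ij}^\pm(z,w)f_{ij}(z,vw)$ and $G_{ij}^\pm(z,w)f_{ij}(vz,w)$ both equal the
polynomial
\[
\prod_{k\in\Gamma_{ij}^+}(z-\xi^kw)(z-q^2\xi^kw)(z-q^{-2}\xi^kw).
\]
So (Q8) follows from Lemma \ref{lem:wick}.
\end{proof}

\begin{prop}\label{prop:Q7}
The relation \textup{(Q7)} holds.
\end{prop}

\begin{proof}
By Lemma \ref{lem:wick},
\[
[X_i^+(z),X_j^-(w)]=\bigl((\iota_{z,w}-\iota_{w,z})f_{ij}(z,w)^{-1}\bigr)\no{X_i^+(z)X_j^-(w)}.
\]
If $j\notin\cO(i)$, then $f_{ij}^{-1}$ is a polynomial and both sides of (Q7) vanish.
Replacing $j$ by $\mu(j)$ replaces $w$ by $\xi^{-1}w$ on both sides of (Q7). So we may assume
that $j=i$. With $d=d_i$, Lemma \ref{lem:roots} gives
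\[
f_{ii}(z,w)^{-1}=\frac{b_i(z,w)}{(q^d-q^{-d})(zw)^d}
\Bigl(\frac1{1-(qw/z)^d}-\frac1{1-(q^{-1}w/z)^d}\Bigr).
\]
The two expansions of $1/(1-x^d)$ differ by
$\delta(x^d)=\frac1d\sum_{k\in\Gamma_{ii}^+}\delta(\xi^kx)$. Hence
\[
[X_i^+(z),X_i^-(w)]=\frac{M(z,w)}{d(q^d-q^{-d})}
\sum_{k\in\Gamma_{ii}^+}\bigl(\delta(q\xi^kw/z)-\delta(q^{-1}\xi^kw/z)\bigr),
\]
where $M(z,w)=b_i(z,w)(zw)^{-d}\no{X_i^+(z)X_i^-(w)}$. Explicitly,
\[
M(z,w)=\frac{b_i(z,w)}{(zw)^{d_{ii}/2}}\Bigl(\frac zw\Bigr)^{H_i}
E_i^-(q^{-1/2}z)E_i^-(q^{1/2}w)^{-1}E_i^+(q^{1/2}z)E_i^+(q^{-1/2}w)^{-1}.
\]
Only integral powers of $w^d$ occur in $M$, so in front of $\delta(q^{\pm1}\xi^kw/z)$ we may
put $w=q^{\mp1}z$. The two factors $E_i^\mp$ then cancel, and \eqref{eq:Phi} gives
\[
M(z,q^{\mp1}z)=b_i(q^{1/2},q^{-1/2})\,\Phi_i^\pm(q^{\mp1/2}z).
\]
Multiplying by $\epsilon_i^2$ we obtain (Q7).
\end{proof}

It remains to prove the Serre relations. The next lemma lets us disregard the regions of
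expansion.

\begin{lem}\label{lem:expand}
Let $t$ be an indeterminate. Let $\Sigma$ be a finite sum of terms
\[
P\prod_{(a,b)}(x_a\pm tx_b)^{-1},\qquad P\in\C[t^{\pm1},x_1,\dots,x_n],
\]
where the pairs in each term satisfy $a\prec b$ for a total order $\prec$ that may depend on
the term. Suppose that $\Sigma=0$ as a rational function. Then, for every nonzero complex
value of $t$, expanding each $(x_a\pm tx_b)^{-1}$ in powers of $x_b/x_a$ turns $\Sigma$ into
the zero series.
\end{lem}

\begin{proof}
In the ring $R=\C[x_1^{\pm1},\dots,x_n^{\pm1}]((t))$ every $x_a\pm tx_b$ is a unit, and its
inverse $\sum_{r\ge0}(\mp t)^rx_b^rx_a^{-r-1}$ is the prescribed expansion. Clearing
denominators shows that the expansion of $\Sigma$ is zero in $R$. For a fixed order, a given
monomial is a product of ratios $x_b/x_a$ with $a\prec b$ in only finitely many ways. So in
each term the coefficient of a monomial in the $x_a$ is a Laurent polynomial in $t$, and $t$
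may be specialized.
\end{proof}

We shall also use the following consequence of Lemma \ref{lem:roots}:
\begin{equation}\label{eq:fii}
f_{ii}(z_1,vz_2)=\frac{(z_1^{d_i}-z_2^{d_i})(z_1^{d_i}-v^{2d_i}z_2^{d_i})}{b_i(z_1,vz_2)}.
\end{equation}

\begin{prop}\label{prop:Q9}
The relation \textup{(Q9)} holds.
\end{prop}

\begin{proof}
Put $d=d_{ij}$, $t=v^d$, $x_a=z_a^d$ and $y=w^d$. As $\Gamma_{ij}^+$ is empty, (LC) and
Lemma \ref{lem:roots} give
\[
f_{ij}(z_a,vw)=\frac1{x_a-ty},\qquad f_{ij}(vz_a,w)=-\frac1{y-tx_a}.
\]
By \eqref{eq:fii}, $p_{ij}^\pm(z_1,z_2)f_{ii}(z_1,vz_2)$ is a constant multiple of
$(z_1^{d_i}-z_2^{d_i})(x_1-t^2x_2)$. The product $\cN=\no{X_i^\pm(z_1)X_i^\pm(z_2)X_j^\pm(w)}$
is symmetric in $z_1,z_2$. So by Lemma \ref{lem:wick} the left side of (Q9) is a constant
multiple of
\[
(z_1^{d_i}-z_2^{d_i})\bigl(B(x_1,x_2)-B(x_2,x_1)\bigr)\,\cN,
\]
where
\begin{align*}
B(x_1,x_2)=(x_1-t^2x_2)\Bigl(&\frac1{(x_1-ty)(x_2-ty)}+\frac{t+t^{-1}}{(x_1-ty)(y-tx_2)}\\
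&+\frac1{(y-tx_1)(y-tx_2)}\Bigr)
\end{align*}
is expanded as in Lemma \ref{lem:expand}, with $y$ as the third variable. Adding the three
fractions, with $t$ an indeterminate, we find
\[
B(x_1,x_2)=\frac{(t^{-1}-t)\,y\,(x_1-t^2x_2)(x_2-t^2x_1)}{\prod_{a=1,2}(x_a-ty)(y-tx_a)}.
\]
This is symmetric in $x_1,x_2$, so Lemma \ref{lem:expand} applies.
\end{proof}

For the last relation, set
\[
L(x_1,x_2,x_3)=t^3x_1-(t+t^2)x_2+x_3,\qquad\Delta=\prod_{1\le a<b\le3}(x_a-x_b).
\]

\begin{lem}\label{lem:cubic}
As a rational function of $t,x_1,x_2,x_3$,
\begin{equation}\label{eq:cubic}
\sum_{\sigma\in S_3}\sgn(\sigma)\,\sigma\Bigl\{L(x_1,x_2,x_3)
\prod_{a<b}\frac{x_a-t^2x_b}{x_a+tx_b}\Bigr\}=0.
\end{equation}
\end{lem}

\begin{proof}
Put $\omega(x,y)=(x-t^2y)(y+tx)$. Multiplying the left side by the symmetric polynomial
$\prod_{a\ne b}(x_a+tx_b)$ gives
\[
P=\sum_{\sigma\in S_3}\sgn(\sigma)\,\sigma\Bigl\{L(x_1,x_2,x_3)\prod_{a<b}\omega(x_a,x_b)\Bigr\},
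\]
an alternating homogeneous polynomial of degree $7$ over $\C(t)$.

First take $(x_1,x_2,x_3)=(x,y,0)$. Since $\omega(x,0)=tx^2$ and $\omega(0,x)=-t^2x^2$, the
three orders in which $x$ precedes $y$ contribute
\[
t^2x^2y^2\,\omega(x,y)\bigl(L(x,y,0)+tL(x,0,y)+t^2L(0,x,y)\bigr).
\]
The bracket is $(t^3+t^4-t^3-t^4)x+(-t-t^2+t+t^2)y=0$. The other three orders cancel in the
same way. Thus $x_3$ divides $P$. Being alternating, $P$ is divisible by $x_1x_2x_3\Delta$,
and the quotient is symmetric and linear. So
\[
P=\gamma\,(x_1+x_2+x_3)\,x_1x_2x_3\,\Delta\qquad\text{for some }\gamma\in\C(t).
\]

Now take $(x_1,x_2,x_3)=(1,-t,t^2)$. We have
$\omega(1,-t)=\omega(-t,t^2)=\omega(t^2,1)=0$. No linear order reverses all three pairs of a
cycle, so every summand of $P$ contains one of these factors, and $P$ vanishes at this
point. The polynomial $(x_1+x_2+x_3)x_1x_2x_3\Delta$ does not, and hence $\gamma=0$.
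\end{proof}

\begin{prop}\label{prop:Q10}
The relation \textup{(Q10)} holds.
\end{prop}

\begin{proof}
Put $d=d_{ii}$, $t=v^d$ and $x_a=z_a^d$. Then $b_i(z_a,vz_b)=x_a+tx_b$ by
Lemma \ref{lem:roots}, and \eqref{eq:fii} gives
\[
p_i^\pm(z_1,z_2,z_3)\prod_{a<b}f_{ii}(z_a,vz_b)
=q^{\pm3d/2}\,\Delta\,L(x_1,x_2,x_3)\prod_{a<b}\frac{x_a-t^2x_b}{x_a+tx_b}.
\]
The product $\cN=\no{X_i^\pm(z_1)X_i^\pm(z_2)X_i^\pm(z_3)}$ is symmetric and $\Delta$ is
alternating. So by Lemma \ref{lem:wick} the left side of (Q10) is a constant multiple of
$\Delta\,\cN$ times the left side of \eqref{eq:cubic}, expanded as in Lemma \ref{lem:expand}.
It vanishes by Lemmas \ref{lem:expand} and \ref{lem:cubic}.
\end{proof}

Propositions \ref{prop:easy}, \ref{prop:Q7}, \ref{prop:Q9} and \ref{prop:Q10} cover all the
defining relations, and Theorem \ref{thm:main} is proved.

\end{document}
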